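\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sW}{\mathsf W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bl}{\mathbf l}
\newcommand{\br}{\mathbf r}
\newcommand{\Proj}{\operatorname{\mathsf{Proj}_{nc}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
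\numberwithin{equation}{section}

\begin{document}

\title{The K-theory of a non-commutative projective bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB$ be a left and right noetherian, locally free, connected graded bimodule algebra of finite Tor-dimension over a regular scheme $X$ of finite dimension. We prove that the K-theory of $\Proj\cB$ is a direct summand of finitely many copies of the K-theory of $X$, with no Koszul or Gorenstein hypothesis. We also prove the projective bundle formula, in all degrees, for quantum $\PP^n$-bundles over any separated noetherian base, and for a much larger class of algebras over a connected regular base. These results extend and correct a computation of $K_0$ by Mori and Smith.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The K-theory of a $\PP^n$-bundle over a scheme $X$ is a sum of $n+1$ copies of the K-theory of $X$ \cite{Q}. Mori and Smith \cite{MS} studied the Grothendieck group of the non-commutative analogues $f:\Proj\cB\to X$, where $\cB$ is a flat, noetherian, connected graded algebra of finite Tor-dimension over a regular scheme. They described it as a quotient $K_0(X)[T,T^{-1}]/(F)$ and applied this to quantum $\PP^n$-bundles. This paper treats all the K-groups by studying the maps
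\[
\phi_m:K_i'(X)^{\oplus m}\longrightarrow K'_i(\Proj\cB)
\]
induced by the functors $\cF\mapsto f^*\cF(-j)$, $0\le j<m$. We prove the following.
\begin{enumerate}
\item For a quantum $\PP^n$-bundle, $\phi_{n+1}$ is an isomorphism. The base may be singular (Theorem \ref{thm.Pn}).
\item If $X$ is regular of finite dimension and $\cB$ is noetherian on both sides, then $\phi_N$ is a split surjection for some $N$ independent of $i$ (Theorem \ref{thm.main}). This is the main result. Nothing is assumed about the shape of the resolution of $\cO_X$, the way $\cO_X$ fails to be central, or the characteristic.
\item If in addition $X$ is connected and one explicit class $\kappa$ is effective up to sign, or is not a zero-divisor, then $\phi_\ell$ is an isomorphism for an integer $\ell$ determined by the ranks of the $\cB_n$ (Theorem \ref{thm.free}). This covers every $\cB$ that is central, generically Koszul, or generically Artin--Schelter Gorenstein.
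\end{enumerate}
All three statements hold for every additive invariant that commutes with filtered colimits. We have not been able to decide whether the condition on $\kappa$ in (3) is automatic.

When $\cO_X$ is not central, the kernel of $K_0(X)[T,T^{-1}]\to K_0(\Proj\cB)$ need not be the principal ideal given in \cite[Theorem 4.7]{MS}. Under the one-sided noetherian hypothesis of that theorem, $K_0(\Proj\cB)$ can even be $\ZZ\oplus\ZZ[1/2]$ while $K_0(X)=\ZZ^2$ (section \ref{sect.ex}). So both noetherian conditions are needed in (2) and (3).

The closest earlier results are these. Van den Bergh's $\PP^1$-bundles have semiorthogonal decompositions \cite{MOU}, \cite{Rai}. For $X=\operatorname{Spec}k$, Orlov \cite{O} found a full exceptional collection when $\cB$ is Gorenstein, and Tabuada \cite{Ta} computed localizing invariants when $\cB$ is Koszul. Arguments that rely on the finiteness of $Rf_*$ are not available in our setting, because the quantum $\PP^3$ of Rogalski and Sierra \cite{RS} has infinite dimensional Ext groups.

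\section{Terminology and notation}

\subsection{Bimodule algebras \cite{V}, \cite[Sect. 5]{MS}}
Let $X$ be a separated noetherian scheme over a field $k$. A {\sf bimodule} is a coherent sheaf on a closed subscheme of $X\times X$ that is finite over both factors. It is {\sf locally free} if both of its direct images are. Unadorned tensor products of sheaves are over $\cO_X$.

Throughout, $\cB=\bigoplus_{n\ge0}\cB_n$ is a graded bimodule algebra with $\cB_0=\cO_\Delta$ and all $\cB_n$ locally free. The modules $\cF\otimes\cB(-j)$ and their direct sums are called {\sf induced}. We always assume that $\cB$ is {\sf right noetherian}, meaning that $\cF\otimes\cB$ is noetherian for coherent $\cF$. This is the condition called noetherian in \cite{MS}. Exchanging the factors of $X\times X$ defines {\sf left noetherian}.

The category $\operatorname{\mathsf{mod}}\Proj\cB$ is the quotient of the category of noetherian graded right modules by those that vanish in large degrees. We write $\pi$ for the quotient functor and put $f^*\cF=\pi(\cF\otimes\cB)$.

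\subsection{Tor}
For a noetherian module $M$, let $\Tor_q(M)$ be the homology of the bar complex $M\otimes\cB_{>0}^{\otimes\bullet}$. This is a $\delta$-functor, $\Tor_0(M)=M/M\cB_{>0}$, and induced modules are acyclic. So it is the functor $\underline{\mathcal Tor}_q(M,o_X)$ of \cite{MS}. Each $\Tor_q(M)$ lives in finitely many degrees, because $M$ has a resolution by noetherian induced modules.

We always assume that $\cB$ has {\sf finite Tor-dimension}, that is, $\Tor_q(\cO_X)=0$ for $q\gg0$. We fix $N\ge1$ such that
\[
\Tor_q(\cO_X)_n=0\qquad\text{for all $q$ and all $n>N$.}
\]

\subsection{Invariants}
An {\sf invariant} is a Morita invariant functor $E$, from small dg categories to a cocomplete stable $\infty$-category, that preserves filtered colimits and turns semiorthogonal decompositions into direct sums. Examples are connective and non-connective K-theory, Hochschild and cyclic homology, and $THH$. For an exact category $\mathsf C$ put $E(\mathsf C)=E(D^b(\mathsf C))$. We use three standard properties:
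\begin{itemize}
\item $E$ is additive on short exact sequences of exact functors;
\item $E$ inverts the inclusions in Quillen's resolution theorem \cite[\S4]{Q};
\item $E$ preserves sequential colimits of exact categories.
\end{itemize}
We write $E(X)$ for $E(\operatorname{\mathsf{coh}}X)$ and $E(\Proj\cB)$ for $E(\operatorname{\mathsf{mod}}\Proj\cB)$. For connective K-theory their homotopy groups are Quillen's groups $K_i'$. As in the introduction there are maps $\phi_m:E(X)^m\to E(\Proj\cB)$.

A locally free bimodule $\cM$ gives an endomorphism $[\cM]=E(-\otimes\cM)$ of $E(X)$. These endomorphisms act on the right. We put
\[
H=\sum_{n\ge0}[\cB_n]T^n,\qquad \rho=H^{-1}=\sum_{n\ge0}\rho_nT^n .
\]

\subsection{Computation of $E(\Proj\cB)$}
In section \ref{sect.tel} we show that $\rho$ is a polynomial and that $E(\Proj\cB)$ is the mapping telescope of its companion matrix. The telescope is a summand of $E(X)^N$ if $\rho$ can also be inverted as a series in $T^{-1}$. This is an instance of Ranicki's criterion for finite domination \cite{Ran}.

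When $X=\operatorname{Spec}k$, the inverse exists because $\rho$ is a product of cyclotomic polynomials \cite{SZ}. In general the coefficients of $\rho$ are correspondences, which do not commute, and its leading coefficient may be a zero-divisor. Section \ref{sect.gen} reduces the problem to the generic points of $X$. In section \ref{sect.inv} we cut $H$ into pieces, each supported on finitely many orbits of a group that is nearly abelian, and expand each piece in powers of $T^{-1}$. The idea that a noetherian hypothesis forces a nilpotent group to be virtually abelian comes from the theory of semigroup algebras \cite{JO}. The theorems are deduced in section \ref{sect.app}.

\section{Truncation of graded modules}\label{sect.tel}

\begin{lemma}\label{lem.bar}
\begin{enumerate}
\item If a coherent sheaf $\cF$ is regarded as a module in degree zero, then $\Tor_q(\cF)_n=0$ unless $q\le n\le N$.
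\item $\rho$ is a polynomial of degree at most $N$.
\item $\Tor_q(M)=0$ for all noetherian $M$ and all $q>N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree $n$ part $\cC^{(n)}$ of $\cB_{>0}^{\otimes\bullet}$ is a complex of locally free bimodules in homological degrees $\le n$. Its Euler characteristic is $\rho_n$, since $H^{-1}=\sum_q(1-H)^q$. If $n>N$ it is exact, and being bounded and locally free it remains exact after applying $\cF\otimes-$. This proves (1) and (2). Finally, $\Tor_q(M)_n$ depends only on $M/M_{>n}$, which is a finite extension of shifted sheaves.
\end{proof}

Let $\sW$ be the exact category of noetherian modules $M$ for which $\Tor_*(M)$ lives in degrees $0,\dots,N-1$. Such a module vanishes in negative degrees and is generated in degrees $<N$. Put $\Phi(M)=M_{\ge1}(1)$.

\begin{lemma}\label{lem.colim}
The functor $\Phi$ preserves $\sW$. The functors $M\mapsto\pi M(-m)$, $m\ge0$, identify $\operatorname{\mathsf{mod}}\Proj\cB$ with the colimit of the exact categories $\sW\xrightarrow{\Phi}\sW\xrightarrow{\Phi}\cdots$.
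\end{lemma}
\begin{proof}
Suppose $\Tor_*(M)$ lives in degrees $<m+N$. By Lemma \ref{lem.bar} so does $\Tor_*(M/M_{\ge m})$, and hence so does $\Tor_*(M_{\ge m})$. The latter also lives in degrees $\ge m$, so $M_{\ge m}(m)\in\sW$. This applies to $M\in\sW$ with $m=1$, and to every noetherian $M$ with $m\gg0$. To finish, recall that $\Hom(\pi M,\pi M')=\varinjlim\Hom(M_{\ge m},M'_{\ge m})$, and that a complex becomes exact under $\pi$ if and only if it is exact in large degrees.
\end{proof}

The next lemma uses Quillen's filtration \cite[\S6]{Q}.

\begin{lemma}\label{lem.window}
The functors $\cF\mapsto\cF\otimes\cB(-j)$, $0\le j<N$, induce an isomorphism $E(X)^N\to E(\sW)$.
\end{lemma}
\begin{proof}
Let $\sW_0\subset\sW$ consist of the modules with $\Tor_{>0}=0$. It is closed under extensions and kernels of surjections. Each $M\in\sW$ is a quotient of $\bigoplus_{j<N}M_j\otimes\cB(-j)\in\sW_0$, with kernel in $\sW$. The $N$th syzygy lies in $\sW_0$ by Lemma \ref{lem.bar}, so $E(\sW_0)\cong E(\sW)$.

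For $M\in\sW_0$ let $M^j$ be the submodule generated by $M_{\le j}$. By \cite[Lemma 3.4]{MS} and its proof, $M^j/M^{j-1}\cong\Tor_0(M)_j\otimes\cB(-j)$. These slices are exact functors of $M$, and by induction so are the $M^j$. By additivity the functors $\Tor_0(-)_j$ induce the inverse map.
\end{proof}

We write row vectors of length $N$ as polynomials $u$ in $T$ of degree $<N$. The {\sf companion matrix} $\alpha$ of $\rho$ is defined by
\[
u\alpha=(u-u(0)\rho)/T .
\]

\begin{proposition}\label{prop.tel}
$E(\Proj\cB)$ is the colimit of $E(X)^N\xrightarrow{\alpha}E(X)^N\xrightarrow{\alpha}\cdots$. On the $j$th summand of the $m$th term, the map to the colimit is induced by $\cF\mapsto f^*\cF(-m-j)$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem.colim} and \ref{lem.window} we need only show that $E(\Phi)=\alpha$. The exact functor $M\mapsto M_n$ sends $u$ to the coefficient of $T^n$ in $uH$, and $\Phi(M)_n=M_{n+1}$ for $n\ge0$. The image $u'$ of $u$ therefore satisfies $u'H=(uH-u(0))/T$. Multiply on the right by $\rho$.
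\end{proof}

\begin{lemma}\label{lem.alg}
Let $\Lambda$ be a ring, and let $\rho\in1+T\Lambda[T]$ have degree $\le N$ and companion matrix $\alpha$.
\begin{enumerate}
\item For a right $\Lambda$-module $Q$, the maps $u\mapsto uT^m$ induce an isomorphism
$\varinjlim(Q^N,\alpha)\cong Q[T^{\pm1}]/Q[T^{\pm1}]\rho$.
\item If $\rho$ is a unit in $\Lambda((T^{-1}))$, there is an idempotent $e\in M_N(\Lambda)$, commuting with $\alpha$, such that $\alpha$ is invertible on the image of $e$ and nilpotent on the image of $1-e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map is onto because $\rho(0)=1$ allows negative powers of $T$ to be removed. If $u=u'\rho$, then $u'$ is a polynomial and $u\alpha=((u'-u'(0))/T)\rho$. So a power of $\alpha$ kills $u$.

(2) In the standard basis $b_0,\dots,b_{N-1}$, the rows of $1-\alpha T$ are $b_0+\sum_{j\ge1}\rho_jTb_{j-1}$ and $b_j-Tb_{j-1}$ for $0<j<N$. Modulo the latter rows the first is $\rho b_0$. Hence $1-\alpha T$ has an inverse $\sum\beta_nT^n$ with $\beta_n=0$ for $n\gg0$. The $\beta_n$ commute with $\alpha$, and $\beta_n-\alpha\beta_{n-1}=\delta_{n,0}$. Put $e=1-\beta_0$. For $j\ge1$ we have $e=-\alpha^j\beta_{-j}$ and $\alpha^j(1-e)=\beta_j$. Taking $j$ large gives $e(1-e)=0$ and the other assertions.
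\end{proof}

\begin{corollary}\label{cor.K}
For all $i\ge0$, $K_i'(\Proj\cB)\cong K_i'(X)[T^{\pm1}]/K_i'(X)[T^{\pm1}]\rho$.
\end{corollary}
\begin{proof}
Take homotopy groups in Proposition \ref{prop.tel} and use Lemma \ref{lem.alg}(1).
\end{proof}

For $i=0$ this is \cite[Theorem 4.4]{MS}.

\section{Bimodules over a regular scheme}\label{sect.gen}

In this section and the next, $X$ is regular of finite Krull dimension and $\cB$ is noetherian on both sides.

Each irreducible component of the support of $\cB_n$ is finite and surjective over a component of $X$ on either side. Hence $\cB$ splits as a product when the components of $X$ are grouped by dimension and by transcendence degree over $k$. We treat one factor at a time, and so assume that both are constant.

Let $\Lambda$ be the Grothendieck group of all bimodules. The derived tensor product makes it a ring, and it acts on $E(X)$ through the functors $-\otimes^L\cM$. From now on $H$ and $\rho$ have coefficients in $\Lambda$. The proof of Lemma \ref{lem.bar} still gives $\deg\rho\le N$.

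Let $\Lambda_d$ be spanned by the $[\cO_Z]$ with $Z$ integral of dimension $\le d$. Put $J=\Lambda_{\dim X-1}$ and $\bar\Lambda=\Lambda/J$. Let $R=K_1\times\dots\times K_s$ be the ring of rational functions on $X$. An integral $Z$ dominates a component of $X$, on either side, exactly when $\dim Z=\dim X$. The generic fiber of a bimodule is therefore an $R$-bimodule of finite length on both sides. The $\cO_Z$ of top dimension have distinct simple generic fibers. Thus $J$ is the kernel of passage to the generic fiber, it is an ideal, and these $[\cO_Z]$ form a basis of $\bar\Lambda$.

\begin{lemma}\label{lem.nil}
The ideal $J$ is nilpotent.
\end{lemma}
\begin{proof}
We show that $\Lambda_dJ\subset\Lambda_{d-1}$. Let $Z$ and $Z'$ be integral, with $\dim Z=d$ and $\dim Z'<\dim X$. The homology of $\cO_Z\otimes^L\cO_{Z'}$ lives on $Z\times_XZ'$, which is finite over $Z$. We must show that its alternating length is zero at each point over the generic point of $Z$.

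Let $x$ be the image of that generic point in the middle copy of $X$. The complex to be examined is $k(Z)\otimes_{k(x)}(k(x)\otimes^L\cO_{Z'})$. At a point $z\in Z'$ over $x$, the Euler characteristic of $k(x)\otimes^L\cO_{Z'}$ is the rank of $\widehat\cO_{Z',z}$ over the regular local ring $\widehat\cO_{X,x}$. This rank is zero because $Z'$ dominates no component of $X$.
\end{proof}

Let $A$ be the generic fiber of $\cB$, a graded ring with $A_0=R$. A graded right ideal of $A$ is the generic fiber of its intersection with $\cO_X\otimes\cB$, and likewise on the left. So $A$ is noetherian.

Let $1_1,\dots,1_s$ be the primitive idempotents of $R$. For an $R$-bimodule $B$, the dimensions of $1_iB1_j$ over $K_i$ and over $K_j$ define two ring homomorphisms $\dim_l,\dim_r:\bar\Lambda\to M_s(\ZZ)$. The next lemma adapts results of Stephenson and Zhang \cite{SZ}.

\begin{lemma}\label{lem.growth}
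The polynomials $\det(\dim_l\bar\rho)$ and $\det(\dim_r\bar\rho)$ have leading coefficient $\pm1$, and their zeros are roots of unity. The left and right lengths of $A_n$ are bounded by a polynomial in $n$.
\end{lemma}
\begin{proof}
By symmetry we may work on the right. Let $a_n$ be the length of $A_n$, and suppose that $\sum a_nt^n$ diverges for some $0<t<1$. Let $x_1,\dots,x_j$ be homogeneous with $c=\sum t^{\deg x_i}<1$. If $\sum x_iA$ contained $A_n$ for all large $n$, then $a_n\le\sum_i a_{n-\deg x_i}$ for those $n$. The partial sums $\sigma_m$ of the series would then satisfy $\sigma_m\le\mathrm{const}+c\sigma_m$, which is impossible. So there is an $x_{j+1}\notin\sum x_iA$ of such large degree that $c$ stays below $1$. Repeating this contradicts the noetherian property.

Hence $\dim_r\bar H$ converges in the open unit disc, and the integer polynomial $\det(\dim_r\bar\rho)$ has no zero there. Its constant term is $1$, so its leading coefficient is $\pm1$ and its zeros lie on the unit circle. They are roots of unity by Kronecker's theorem. The bound on $a_n$ follows from Cramer's rule.
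\end{proof}

\section{Inverting $\rho$ at infinity}\label{sect.inv}

The assumptions of section \ref{sect.gen} remain in force. Our goal is Theorem \ref{thm.unit}, which says that $\rho$ is a unit in $\Lambda((T^{-1}))$.

\subsection{Matrices}
Let $\Omega$ be an algebraic closure of $K_1$. Let $V_0$ be the set of $k$-algebra maps $v:R\to\Omega$ for which $\Omega$ is algebraic over the field $v(R)$. A pair $(v,w)$ determines a point of $X\times X$. Write $v\equiv w$ if the closure of that point is finite over both factors. This is an equivalence relation. The $\Aut(\Omega/k)$-orbits of equivalent pairs correspond bijectively to the basis elements of $\bar\Lambda$.

For $\lambda\in\bar\Lambda_\QQ$, let $\lambda[v,w]$ be the coefficient of the basis element given by $(v,w)$. Let $\iota(v,w)$ be the inseparable degree of $v(R)w(R)$ over $v(R)$. Define two matrices, supported on equivalent pairs, by
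\[
\bl(\lambda)(v,w)=\iota(v,w)\lambda[v,w],\qquad \br(\lambda)(v,w)=\iota(w,v)\lambda[v,w].
\]
For a bimodule with generic fiber $B$, these entries are the multiplicities of the character $w$ in $\Omega\otimes_vB$ and of the character $v$ in $B\otimes_w\Omega$. Hence $\bl$ and $\br$ are ring homomorphisms. The first identifies $\bar\Lambda_\QQ$ with the ring of invariant row-finite rational matrices supported on equivalent pairs. Inseparable degrees multiply in towers, so $\iota(w,v)/\iota(v,w)=\theta(w)/\theta(v)$ for some $\theta:V_0\to\QQ_{>0}$. Regarding $\theta$ as a diagonal matrix, we have $\br=\theta^{-1}\bl\,\theta$.

Put $V=V_0\times\ZZ$ and $G=\Aut(\Omega/k)\times\ZZ$. In both, the second coordinate is called the degree. The group $G$ has $s$ orbits on $V$. The stabilizer of $(v,n)$ is $\Aut(\Omega/v(R))$, so points with equivalent first coordinates have commensurable stabilizers.

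A series $\sum\lambda_jT^j$ gives a $G$-invariant $V\times V$ matrix whose entry at $((v,n),(w,n+j))$ is $\bl(\lambda_j)(v,w)$. In this way $H$ and $\rho$ act on the right of functions on $V$. By Lemma \ref{lem.growth}, the number of non-zero entries of $\bl([\cB_j])$ in any row or column is bounded by a polynomial in $j$.

A function on $V$ with finite support in each degree is {\sf ascending} if it vanishes in degrees $\ll0$, and {\sf descending} if it vanishes in degrees $\gg0$. Since $\rho_0=1$, multiplication by $\rho$ is injective on ascending functions, with any coefficients. We write $\|h\|_n=\sum_{\deg y\le n}|h(y)|$. The equation $h\rho=\delta_x$ has the ascending solution $\delta_xH$. We shall construct a descending solution with integer values.

\subsection{Modules}
In the rest of this section a module is a graded right $\Omega\otimes_kA$-module. For $x=(v,n)$ put $P_x=\Omega\otimes_vA(-n)$. The group $G$ acts on modules by twisting scalars and shifting degrees, and $gP_x\cong P_{gx}$. We call $gM$ a {\sf translate} of $M$.

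A module is {\sf finite} if it is isomorphic to $M'/M''$ for finitely generated submodules $M''\subset M'$ of some $P_x$. It then has the form $\Omega\otimes_LM_L$, where $L$ is a finite extension of $v(R)$ and $M_L$ is an $L$-$A$-bimodule that is noetherian over $A$.

For a finite module $M$, let $h_M(w,m)$ be the dimension of the generalized $w$-eigenspace of $R$ on $M_m$. The points of $\supp M:=\supp h_M$ are the {\sf weights} of $M$. The function $h_M$ is ascending and is fixed by $\Aut(\Omega/L)$, and $h_{P_x}=\delta_xH$. An eigenvector of weight $y$ gives a non-zero map $P_y\to M$. By triangularizing the action of $R$ on a space of generators, we obtain a finite filtration of $M$ whose slices are quotients of various $P_y$.

\begin{lemma}\label{lem.fin}
If $M$ is finite, then $h_M\rho$ has finite support. For large $n$, $\dim M_{\le n}$ is a quasi-polynomial with a period $\nu$ that does not depend on $M$.
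\end{lemma}
\begin{proof}
The function $h_M\rho$ is the Euler characteristic of the bar complex computing $\Tor^A_*(M,R)=\Omega\otimes_L\Tor_*^A(M_L,R)$. As in Lemma \ref{lem.bar}, $\Tor_q^A$ vanishes for $q>N$. Each remaining $\Tor_q^A$ lives in finitely many degrees because $M_L$ is noetherian. The second assertion follows from $h_M=(h_M\rho)H$ and Lemma \ref{lem.growth}.
\end{proof}

Fix a minimal prime $\fp$ of $A$, necessarily graded. Put $D=A/\fp$ and $\bar P_x=P_x/P_x\fp$. Let $d$ be the largest degree of the quasi-polynomials attached to the $\bar P_x$, and suppose that $d\ge1$. If $M$ is finite and $M\fp=0$, then $\dim M_{\le n}$ is non-decreasing and of degree $\le d$. Therefore
\[
\dim M_{\le n}=\mu(M)n^d+O(n^{d-1}),\qquad \mu(M)\in(d!\,\nu^d)^{-1}\ZZ,
\]
and $\mu$ is additive. Call $M$ {\sf pure} if $\mu(M')>0$ for every non-zero finitely generated submodule $M'$. Call $M\neq0$ {\sf critical} if moreover $\mu(M')=\mu(M)$ for all such $M'$. Any two non-zero submodules of a critical module meet, and a non-zero map between critical modules is injective.

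\begin{lemma}\label{lem.crit}
Each $\bar P_x$ has a finite filtration by finitely generated submodules with critical slices.
\end{lemma}
\begin{proof}
Call a graded sub-bimodule $I\subset M_L$ small if $\dim_LI_{\le n}=O(n^{d-1})$. A finitely generated submodule of $M$ is defined over a finite extension $L'$ of $L$, and $M_{L'}$ is a direct sum of copies of $M_L$ as an $L$-$A$-bimodule. Hence $M$ is pure if $M_L$ has no non-zero small sub-bimodule. In particular, the quotient of any $M$ by a maximal small sub-bimodule is pure.

Suppose that $I\subset1_iD$ is small and non-zero. As $D$ is right noetherian, $DI=D_{\le m}I$ for some $m$. So the left length of $(DI)_{\le n}$ is $O(n^{d-1})$. By Goldie's theorem the ideal $DI$ contains a regular element $a$. Right multiplication by $a$ embeds $D_{\le n}$ in $(DI)_{\le n+m'}$ for a fixed $m'$, contrary to the definition of $d$. Thus $\bar P_x$ is pure.

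In a non-zero pure module, choose a non-zero finitely generated submodule with least $\mu$. By the first paragraph it can be enlarged, without changing $\mu$, so that the quotient is pure. The enlarged submodule is critical. Now use induction on $\mu$.
\end{proof}

\subsection{The support of a critical module}
We need Trofimov's extension \cite{Tr} of Gromov's theorem, in the form stated in \cite[Theorem 2.1]{TT}:

\smallskip
\noindent{\it Let a group $G_0$ act vertex-transitively on a connected, locally finite graph of polynomial growth. Then $G_0$ has a normal subgroup $C$ with finite orbits such that $G_0/C$ is finitely generated and virtually nilpotent, and acts on the set of $C$-orbits with finite stabilizers.}

\begin{lemma}\label{lem.gen}
Let $x\in V$ have stabilizer $U$, and let $G'\subset G$ be a subgroup containing a finite index subgroup of $U$. Put
\[
\Sigma=\{g\in G'\mid gx\in\supp P_x\},\qquad \Sigma_m=\{g\in\Sigma\mid 1\le\deg g\le m\}.
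\]
For some $m$, every element of $\Sigma\setminus U$ is a product of elements of $\Sigma_m$. The set $\Sigma_m$ is a finite union of cosets $g(U\cap G')$.
\end{lemma}
\begin{proof}
The elements of $\Sigma\setminus U$ have positive degree. The set of weights $gx$ with $g\in\Sigma\setminus U$ is stable under a finite index subgroup of $U$. It is then stable under the closure $\Aut(\Omega/L)$ of that subgroup, where $L$ is finite over $v(R)$ and $x=(v,n)$. So the sum of these generalized eigenspaces is defined over $L$, being a sum of primary components of the $L\otimes_kR$-module $L\otimes_vA(-n)$. By the noetherian property, the submodule it generates is generated by the eigenspaces with $g\in\Sigma_m$, for some $m$.

Consequently, if $g\in\Sigma\setminus U$, then $gx$ is a weight of $P_{g_1x}$ for some $g_1\in\Sigma_m$. This says that $g_1^{-1}g\in\Sigma$, and we use induction on the degree. The last assertion holds because $P_x$ has finitely many weights in each degree.
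\end{proof}

\begin{proposition}\label{prop.flat}
Let $M$ be critical. There are subgroups $C\lhd G_1\subset G$ such that $G_1/C\cong\ZZ^r$ for some $r$, the group $C$ is commensurable with the stabilizer of each weight of $M$, and $\supp M$ lies in finitely many $G_1$-orbits.
\end{proposition}
\begin{proof}
{\it Step 1.} Let $G_0$ consist of the $g$ for which $M$ and $gM$ have isomorphic non-zero submodules. It is a group because non-zero submodules of $M$ meet. It contains $\Aut(\Omega/L)$ if $M$ is defined over $L$.

Choose representatives $y_j$ for the $G$-orbits on $V$, and filter each $\bar P_{y_j}$ with critical slices $M_{ij}$. If $gy_j$ is a weight of a submodule $M'\subset M$, there is a non-zero map $g\bar P_{y_j}\to M'$. The first step of the filtration that it does not kill gives an embedding of some $gM_{ij}$ in $M'$. If $gM_{ij}$ and $g'M_{ij}$ both embed in $M$, then $g'g^{-1}\in G_0$. So $\supp M$ lies in finitely many $G_0$-orbits.

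Finitely many non-zero submodules of $M$ have non-zero intersection. Hence a single $M_{ij}$ has a translate inside every non-zero submodule of $M$. In one such translate, take the submodule $M_0$ generated by an eigenvector, of weight $x$ say. Every non-zero submodule of $M_0$ then contains a translate of $M_0$. Let $S\subset G_0$ be the monoid of those $g$ for which $gM_0$ embeds in $M_0$. If $g\in G_0$, some $g'M_0$ embeds in both $M_0$ and $gM_0$, so $g'$ and $g^{-1}g'$ lie in $S$. Thus
\begin{equation}\label{eq.S}
G_0=SS^{-1},\qquad Sx\subset\supp M_0\subset\supp P_x .
\end{equation}

{\it Step 2.} Apply Lemma \ref{lem.gen} to $G'=G_0$. Make $G_0x$ a graph by joining $gx$ to $gg_1x$ for $g\in G_0$ and $g_1\in\Sigma_m$. It is connected by \eqref{eq.S}. It is locally finite because adjacent vertices index a non-zero entry of $H$ of degree $\le m$. We claim that it has polynomial growth.

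Put $h=h_{M_0}$. For $g\in G_0$, the critical modules $M_0$ and $gM_0$ share a non-zero submodule, so $\|gh-h\|_n=O(n^{d-1})$. Only finitely many functions $gh$ occur for $g\in\Sigma_m$, and $\|g^{-1}h-h\|_n=\|gh-h\|_{n+\deg g}$. The estimate is therefore uniform on $\Sigma_m^{\pm1}$.

The set $\Sigma_m$ is stable under $U\cap G_0$ on both sides. So a vertex within distance $t\ge1$ of $x$ has the form $gx$, where $g$ is a product of at most $t$ elements of $\Sigma_m^{\pm1}$. Telescoping gives
\[
\|gh-h\|_n\le c\,t\,(n+mt)^{d-1}\qquad(n\ge1)
\]
with $c$ constant. Since $\|h\|_n\sim\mu(M)n^d$, there is a constant $b$ such that the right side is less than $\|h\|_n$ when $n=bt$. Then $\supp h$ and $\supp gh$ have a common point $y$ of degree $\le bt$, and $H(x,y)\ne0\ne H(gx,y)$. The bounds on the rows and columns of $H$ leave polynomially many choices for $y$, and then for $gx$. This proves the claim.

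Let $C\lhd G_0$ be given by Trofimov's theorem. The group $C\cap U$ has finite index in $C$ and in $U\cap G_0$, so $C$ is commensurable with $U$. Choose a normal subgroup $G_1\supset C$ of finite index in $G_0$ such that $G_1/C$ is torsion-free and nilpotent. It remains to show that $G_1/C$ is abelian.

{\it Step 3.} The monoid $S\cap G_1$ generates $G_1$. Indeed, if $ab^{-1}\in G_1$ with $a,b\in S$, and $j=[G_0:G_1]$, then $ab^{-1}=(ab^{j-1})(b^j)^{-1}$.

If $G_1/C$ is not abelian, it has a torsion-free quotient of class exactly two. Choose $a,b\in S\cap G_1$ whose images in that quotient have commutator $z\ne1$. Then $z$ and the image of $ab$ form a basis of a free abelian group. Let $G'\subset G_1$ be its preimage, and let $\zeta:G'\to\ZZ$ be the exponent of $z$. The homomorphism $\zeta$ kills $C$, and hence kills $U\cap G'$. Lemma \ref{lem.gen} now shows that $|\zeta(g)|\le c'\deg g$ for all $g\in G'$ with $gx\in\supp P_x$, where $c'$ is constant. By \eqref{eq.S} this applies to $g=a^nb^n$. But $\deg(a^nb^n)$ is linear in $n$, while $|\zeta(a^nb^n)|=\binom n2$. This is a contradiction.
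\end{proof}

\subsection{Descending expansions}
The next lemma is a version of Kronecker's theorem in several variables (cf.\ \cite{Bo}).

\begin{lemma}\label{lem.kron}
Let $\Delta_0$ be a free abelian group of finite rank. Let $\varphi\in\ZZ[\Delta_0]((t))$ have coefficients whose $\ell^1$-norms grow at most polynomially. Suppose that $q_0\varphi$ is a Laurent polynomial for some $q_0\in1+t\ZZ[\Delta_0][t]$. Then $q\varphi$ is a Laurent polynomial for some polynomial $q$ whose leading coefficient lies in $\pm\Delta_0$.
\end{lemma}
\begin{proof}
Write $\varphi=u/q$ in lowest terms over the factorial ring $\ZZ[\Delta_0][t^{\pm1}]$. Since $q$ divides $q_0$, we may take $q=1+q_1t+\dots+q_mt^m$ with $q_m\neq0$. The ideal $(u,q)$ contains a non-zero element $z$ of $\ZZ[\Delta_0]$. Let $\chi$ be a unitary character of $\Delta_0$ with $z(\chi)\ne0$. The series $\varphi(\chi,t)$ converges for $0<|t|<1$, so a zero of $q(\chi,t)$ there would also be a zero of $u(\chi,t)$. That is impossible, whence $|q_m(\chi)|\le1$. Such $\chi$ are dense. By Parseval's identity the squares of the integer coefficients of $q_m$ add up to at most $1$.
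\end{proof}

\begin{proposition}\label{prop.desc}
Let $M\ne0$ be a finite module whose support lies in that of a critical module. Then $h_M\rho=h^-\rho$ for some descending function $h^-:V\to\ZZ$.
\end{proposition}
\begin{proof}
Put $h=h_M$, take $C\lhd G_1$ from Proposition \ref{prop.flat}, and let $Y=G_1\cdot\supp M$. The orbits of $C$ on $Y$ have bounded size, and the degree vanishes on $C$. The group $G_1/C\cong\ZZ^r$ permutes these orbits with finite stabilizers, hence freely, and with finitely many orbits. Write $\rho_Y$ for the $Y\times Y$ submatrix of $\rho$.

{\it Step 1: a solution with bounded denominators.} For an irreducible rational representation $\tau$ of $C$ with finite image, let $e_\tau$ be the isotypic projector. It acts, one orbit at a time, on functions supported on points whose stabilizers are commensurable with $C$. It commutes with $\rho$ and with $\rho_Y$. A finite index subgroup of $C$ fixes $h$, so $h$ is a finite sum of terms $e_\tau h$.

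Fix $\tau$, and let $G_\tau\subset G_1$ be the stabilizer of its isomorphism class. The group $G_\tau/\ker\tau$ is finitely generated and finite-by-abelian, so it has a free abelian subgroup $\Delta$ of finite index. Only finitely many representations occur in the functions on a given $C$-orbit. Hence the $C$-orbits in $Y$ on which $\tau$ occurs fall into finitely many $\Delta$-orbits, and these are free. It follows that $e_\tau\ZZ^{(Y)}$ is a free $\ZZ[\Delta]$-module with a finite homogeneous basis. Here $\ZZ^{(Y)}$ denotes the finitely supported functions.

Since $\rho_Y-1$ raises degrees, the determinant $q_0$ of $\rho_Y$ on this module is $1$ plus terms of positive degree. The coordinates of $e_\tau h$ are ascending series over $\Delta$ of polynomial growth. By Lemma \ref{lem.fin} and Cramer's rule, $q_0$ multiplies them into $\ZZ[\Delta]$. Apply Lemma \ref{lem.kron} with $\Delta_0=\ker(\deg|_\Delta)$. It gives $q\in\ZZ[\Delta]$, with top homogeneous part in $\pm\Delta$, such that $qe_\tau h$ has finite support. (If $\Delta_0=\Delta$, take $q=1$.)

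Expand $q^{-1}$ in descending degrees and put $h_\tau^-=q^{-1}(qe_\tau h)$. Its values lie in $[C:\ker\tau]^{-1}\ZZ$. The descending function $h_\tau^-\rho-e_\tau(h\rho)$ is killed by $q$, so it is zero. Thus $h^-=\sum_\tau h_\tau^-$ is descending, is supported on $Y$, has bounded denominators, and satisfies $h^-\rho=h\rho$.

{\it Step 2: integrality.} We use a count of the kind found in Garden of Eden theorems \cite{CC}. Suppose that a prime $p$ divides the least common denominator of $h^-$. Clear that denominator and reduce modulo $p$. This gives a non-zero descending function $\xi:Y\to\mathbb F_p$ with $\xi\rho_Y=0$. As $\rho_Y$ is injective on finitely supported functions, $\xi$ has infinite support. So the degree is non-zero on $G_1$.

Identify $G_1/C$ with $\ZZ\times\ZZ^{r-1}$ so that the degree is a positive multiple of the first coordinate. Choose an equivariant map $\psi:Y\to\ZZ^r$. Its fibers have bounded size, and it changes degrees by a bounded amount. Let $a$ be the top degree of $\xi$. For each lattice point $\gamma\in[0,n)\times[0,t)^{r-1}$, choose a lift $g\in G_1$, and let $\xi_\gamma$ be the part of $g\xi$ in degrees $\ge a$. The lexicographic maxima of $(\deg y,\psi(y))$ on the supports of the $\xi_\gamma$ are distinct. So the $\xi_\gamma$ are linearly independent, and since they have finite support, so are the $\xi_\gamma\rho_Y$.

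Because $(g\xi)\rho_Y=0$, the function $\xi_\gamma\rho_Y$ lives in degrees $a,\dots,a+N-1$. On its support the last $r-1$ coordinates of $\psi$ lie in $[-t_n,t+t_n)$, where $t_n$ depends only on $n$. Therefore
\[
n\,t^{r-1}\le c\,(t+2t_n)^{r-1}
\]
with $c$ independent of $n$ and $t$. This fails when $n>c$ and $t$ is large.
\end{proof}

\begin{theorem}\label{thm.unit}
The polynomial $\rho$ is a unit in $\Lambda((T^{-1}))$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem.nil} it is enough to invert $\rho$ in $\bar\Lambda((T^{-1}))$.

Some product of minimal primes of $A$ is zero. So $P_x$ has a finite filtration in which each slice is a finite module killed by a minimal prime. Refine it so that each slice is a quotient of some $\bar P_y$, and then refine it again using Lemma \ref{lem.crit}. Each slice is now a finite module that is either a quotient of a critical module or, if $d=0$, finite dimensional. In the second case its function $h_M$ is already descending. Adding the solutions given by Proposition \ref{prop.desc}, we get a descending function $h_x:V\to\ZZ$ with $h_x\,\bl(\rho)=\delta_x$.

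The hypotheses on $\cB$ are left-right symmetric, as the complexes $\cC^{(n)}$ show. So for each $y$ there is also an integer column vector $h'_y$ with $\br(\rho)h'_y=\delta_y$. Transposition reverses degrees, so $h'_y$ is ascending. Then $h''_y=\theta h'_y/\theta(y)$ satisfies $\bl(\rho)h''_y=\delta_y$. For any descending row vector $\xi$ we have
\[
(\xi\,\bl(\rho))\,h''_y=\xi(y),
\]
all sums being finite. It follows that $h_x(y)=h''_y(x)$, and that $h_x$ is the only descending solution of its equation. By uniqueness, the matrix $(h_x(y))$ is $G$-invariant and is supported on equivalent pairs. It therefore comes from a series $\eta\in\bar\Lambda_\QQ((T^{-1}))$. We have $\eta\rho=\rho\eta=1$, and both $\bl(\eta)$ and $\br(\eta)$ have integer entries. In characteristic zero $\iota=1$, and the proof is complete.

In characteristic $p$, use the homomorphism $\mathbf s=\theta^{-1/2}\bl\,\theta^{1/2}$, with entries
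\[
\mathbf s(\lambda)(v,w)=\sqrt{\iota(v,w)\iota(w,v)}\;\lambda[v,w].
\]
The matrices $\mathbf s(\eta)$ and $\mathbf s(\rho)$ have entries in $\ZZ[\sqrt p]$. The condition $\iota(v,w)=\iota(w,v)=1$ says that $v(R)$ and $w(R)$ have the same separable closure in $\Omega$, so it is an equivalence relation. Modulo $\sqrt p$, the matrix $\mathbf s(\rho)$ is block diagonal for this relation. Let $\eta_0$ be the block diagonal part of $\eta$, and put $\epsilon=1-\eta_0\rho$. Then $\eta_0$ and $\epsilon$ lie in $\bar\Lambda((T^{-1}))$, and $\mathbf s(\epsilon)\equiv0\pmod{\sqrt p}$. Since $\epsilon\eta=\eta-\eta_0$,
\[
\eta=(1+\epsilon+\dots+\epsilon^{n-1})\eta_0+\epsilon^n\eta .
\]
The matrix $\mathbf s(\epsilon^n\eta)$ is divisible by $p^{n/2}$, so any given coefficient of $\epsilon^n\eta$ is an integer for large $n$. Hence $\eta\in\bar\Lambda((T^{-1}))$.
\end{proof}

\section{Applications to non-commutative projective bundles}\label{sect.app}

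We begin with a quantum $\PP^n$-bundle in the sense of \cite[Definition 5.6]{MS}. Its algebra $\cB$ is right noetherian and locally free, and the definition provides an exact sequence
\begin{equation}\label{eq.res}
0\to\cE_{n+1}\otimes\cB(-n-1)\to\cdots\to\cE_1\otimes\cB(-1)\to\cE_0\otimes\cB\to\cO_\Delta\to0
\end{equation}
in which $\cE_j$ is a locally free bimodule of rank $\binom{n+1}{j}$ on each side.

\begin{theorem}\label{thm.Pn}
Let $\Proj\cB$ be a quantum $\PP^n$-bundle over a separated noetherian scheme $X$. For every invariant $E$, the map
\[
\phi_{n+1}:E(X)^{n+1}\to E(\Proj\cB)
\]
is an isomorphism, and $\rho=\sum_j(-1)^j[\cE_j]T^j$.
\end{theorem}
\begin{proof}
By \eqref{eq.res}, $\cB$ has finite Tor-dimension and we may take $N=n+1$. Additivity gives $\sum(-1)^j[\cE_j]T^j\cdot H=1$. The bimodule $\cE_{n+1}$ has rank one on each side, so its scheme-theoretic support maps isomorphically to both factors. It is therefore a line bundle on the graph of an automorphism, and $[\cE_{n+1}]$ is invertible. Hence $\alpha$ is invertible, and Proposition \ref{prop.tel} applies.
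\end{proof}

We now drop all assumptions on the shape of the resolution.

\begin{theorem}\label{thm.main}
Let $X$ be a separated regular noetherian scheme of finite Krull dimension. Let $\cB$ be a left and right noetherian, locally free, connected graded bimodule algebra of finite Tor-dimension. There is an idempotent $e\in M_N(\Lambda)$ such that, for every invariant $E$, the map $\phi_N$ restricts to an isomorphism
\[
E(X)^Ne\;\cong\;E(\Proj\cB).
\]
In particular $K'_i(\Proj\cB)$ is a direct summand of $K_i(X)^N$ for all $i\ge0$, and it is finitely generated whenever $K_i(X)$ is.
\end{theorem}
\begin{proof}
Theorem \ref{thm.unit} and Lemma \ref{lem.alg}(2) provide $e$. Idempotents split in a triangulated category with countable sums. So $\alpha$ is the direct sum of an automorphism of $E(X)^Ne$ and a nilpotent endomorphism of the complement. Now apply Proposition \ref{prop.tel}.
\end{proof}

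Suppose that $X$ is connected. Let $\kappa\in\bar\Lambda$ be the leading coefficient of the image $\bar\rho$ of $\rho$ in $\bar\Lambda[T]$. Let $\ell$ be the degree of the polynomial
\[
\dim_r\bar\rho=\Bigl(\sum_n\rank(pr_{2*}\cB_n)T^n\Bigr)^{-1}.
\]

\begin{theorem}\label{thm.free}
Under the hypotheses of Theorem \ref{thm.main}, let $X$ be connected. Suppose that $\pm\kappa$ is the class of a bimodule, or that $\kappa$ is not a zero-divisor in $\bar\Lambda$ on either side. Then $\phi_\ell:E(X)^\ell\to E(\Proj\cB)$ is an isomorphism for every invariant $E$.
\end{theorem}
\begin{proof}
We first show that $\kappa$ is a unit. In the first case $\dim_l\kappa$ and $\dim_r\kappa$ are non-zero, so they equal $\pm1$ by Lemma \ref{lem.growth}. Thus $\pm\kappa=[\cO_Z]$, where $Z$ is finite and birational over both factors. As $X$ is normal, $Z$ is the graph of an automorphism. In the second case, compare leading coefficients in the equations $\eta\bar\rho=\bar\rho\eta=1$ given by Theorem \ref{thm.unit}. In both cases it follows that $\deg\bar\rho=\ell$.

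For a right $\Lambda$-module $Q$, consider the natural map
\[
Q\oplus QT\oplus\dots\oplus QT^{\ell-1}\longrightarrow Q[T^{\pm1}]/Q[T^{\pm1}]\rho .
\]
It is bijective when $QJ=0$, because the extreme coefficients of $\bar\rho$ are units. Both sides are exact in $Q$, since multiplication by $\rho$ is injective. By Lemma \ref{lem.nil} the map is bijective for every $Q$.

Now let $Q$ be the group of homotopy classes of maps from an arbitrary object to $E(X)$. By Theorem \ref{thm.main} and Lemma \ref{lem.alg}(1), the displayed map is the one induced by $\phi_\ell$. The result follows from Yoneda's lemma.
\end{proof}

\begin{remark}
The first hypothesis holds if the top degree part of $\Tor_*^A(R,R)$ lies in homological degrees of one parity. This is so if $A$ is Koszul, or has a pure resolution, or is Artin--Schelter Gorenstein. It also holds, whatever the resolution, if there is an automorphism $\sigma$ of $X$ such that each $\cB_n$ is set-theoretically supported on the graph of $\sigma^n$. In that case $\kappa$ is a multiple of one basis element.

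In particular, $E(\Proj A)\cong E(k)^\ell$ for every noetherian connected graded $k$-algebra $A$ of finite global dimension. This removes the Koszul and Gorenstein hypotheses from the corresponding results of \cite{Ta}.
\end{remark}

\section{Examples}\label{sect.ex}

By Corollary \ref{cor.K}, the kernel of $K_0(X)[T^{\pm1}]\to K_0(\Proj\cB)$ is the image of the operator $\rho$. In \cite[Proposition 4.5]{MS} this operator is identified with multiplication by $F=[\cO_X]\rho$. That is correct when $\cO_X$ is central, but not in general.

\begin{example}
Let $X$ be an elliptic curve over an algebraically closed field, and let $\sigma$ be a translation with $\sigma^2\ne1$. Let $\cB$ be the polynomial algebra in two commuting variables of degree one, each twisted by $\sigma$. This gives a quantum $\PP^1$-bundle with $\rho=(1-\sigma_*T)^2$ and $F=(1-T)^2$. For a closed point $x$,
\[
[\cO_x]F-[\cO_x]\rho=2([\cO_{\sigma x}]-[\cO_x])T+([\cO_x]-[\cO_{\sigma^2x}])T^2\ne0 .
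\]
By Theorem \ref{thm.Pn}, the group $K_0(X)T\oplus K_0(X)T^2$ embeds in $K_0(\Proj\cB)$. So $[\cO_x]F$ is not in the kernel, and the natural map does not factor through $K_0(X)[T^{\pm1}]/(F)$. On the other hand, Theorem \ref{thm.Pn} shows that the formula in \cite[Theorem 5.8]{MS} is always true as an abstract isomorphism of groups, both sides being $K_0(X)^{n+1}$.
\end{example}

\begin{example}
Let $Y$ be a complex elliptic curve with $\operatorname{End}Y=\ZZ$ and function field $K$. Put $S=K\otimes_{\mathbb C}K$ and $X=\operatorname{Spec}S$. Then $X$ is obtained from $Y\times Y$ by removing the closed fibers of both projections. So $S$ is a Dedekind domain with $\Pic S=\Hom(Y,\widehat Y)\cong\ZZ$, and $K_0(X)=\ZZ^2$.

The endomorphism $\sigma=[2]^*\otimes1$ of $S$ is finite and flat, and it acts on $\Pic S$ as multiplication by $2$. Let $\cB=\bigoplus_n z^nS$, with $az=z\sigma(a)$ for $a\in S$. This is the tensor algebra of a locally free bimodule, so $N=1$ and $\rho=1-[zS]T$.

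The algebra $\cB$ is right noetherian. A graded right ideal has the form $\bigoplus z^nI_n$ with $\sigma(I_n)S\subset I_{n+1}$. If $I\ne0$, then $S/I$ and $S/\sigma(I)S$ have the same finite dimension over $K\otimes1$. Hence $I_{n+1}=\sigma(I_n)S$ for large $n$, and the ideal is finitely generated.

Thus $\cB$ satisfies the hypotheses of \cite[Theorem 4.7]{MS}, with $F=1-T$, and that theorem would give $K_0(\Proj\cB)\cong\ZZ^2$. By Proposition \ref{prop.tel}, however,
\[
K_0(\Proj\cB)=\varinjlim\bigl(\ZZ^2,\operatorname{diag}(1,2)\bigr)=\ZZ\oplus\ZZ[1/2].
\]
This group is not finitely generated. So the left noetherian hypothesis cannot be removed from Theorems \ref{thm.main} and \ref{thm.free}.
\end{example}

The summand in Theorem \ref{thm.main} need not be a power of $E(X)$. For instance, if $X$ consists of two points and $\cB=k[x]\times k[y,z]$, then $K_0(X)=\ZZ^2$ and $K_0(\Proj\cB)=\ZZ^3$. For connected $X$ we know of no algebra as in Theorem \ref{thm.main} for which $\kappa$ is a zero-divisor, but we have not proved that none exists. For such an algebra, Theorem \ref{thm.main} is the most that we can show.

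\end{document}
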